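\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The linear bound for lower central series quotients]{A short proof of the linear bound for the lower central series quotients of a free associative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbesfeld and Jordan bounded, linearly in $m$, the size of the Young diagrams that occur in the $m$th lower central series quotient of a free associative algebra. We give a short proof of their theorem. It consists of one expansion of a double commutator, followed by a count of degrees in a commutative algebra. As an application of the method, we also reprove the sharper bound of Bapat and Jordan.
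\end{abstract}

\maketitle

\section{Introduction and results}

Let $A=A_n$ be the free associative algebra\footnote{We write $\CC$ for the ground field; only its characteristic matters.} on $x_1,\ldots,x_n$, with $n\geq 2$. Put $L_1=A$, $L_{m+1}=[A,L_m]$ and $B_m=B_m(A_n)=L_m/L_{m+1}$. Feigin and Shoikhet \cite{FS} discovered that for $m\geq2$ the Lie algebra $W_n$ of polynomial vector fields acts on $B_m$, and that the composition factors are tensor field modules $\F_\lambda$, indexed by Young diagrams. Dobrovolska and Etingof \cite{DE} gave a bound, quadratic in $m$, on the number of boxes $|\lambda|$. It follows that $B_m$ has finite length and polynomial growth. Our purpose is to give a simpler proof of the linear bound obtained by Arbesfeld and Jordan:

\begin{thm}[{\cite[Theorem 1.2]{AJ}}]\label{main}
Let $m\geq3$, and let $\F_\lambda$ be a composition factor of $B_m(A_n)$.
\begin{enumerate}
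\item For every $n$, we have $|\lambda|\leq 4m-7+2\lfloor\frac{n-2}{2}\rfloor$.
\item For $n=2,3$, we have $|\lambda|\leq 2m-3$.
\end{enumerate}
\end{thm}

We deduce this from a statement about double brackets. Let $C$ be the algebra of even polynomial differential forms on $\CC^n$, with its \emph{commutative} wedge product. By \cite{FS}, each $a\in C$ determines an element $\bar a$ of a central quotient $\bar B$ of the Lie algebra $\bigoplus_m B_m$.

\begin{thm}\label{local}
Let $J$ be the kernel of the multiplication map $C\ot C\to C$.
\begin{enumerate}
\item The linear map $a\ot b\mapsto[\bar a,\bar b]$ vanishes on $J^2$.
\item For each $w\in\bar B$, the linear map $a\ot b\mapsto[\bar a,[\bar b,w]]$ vanishes on $J^3$.
\end{enumerate}
\end{thm}

The proof in \cite{AJ} starts from a seven-term identity for $[u^3,[v,w]]$, left to direct verification. It then establishes spanning sets for $B_m$, separately for $n=2$, $n=3$ and $n\geq4$. Finally it passes from a noncommutative product on forms to its associated graded, and computes the Hilbert series of a module covering $B_m$. See \cite{AE} for a later exposition of the subject. We need neither the identity, nor the spanning sets, nor the associated graded. Both parts of Theorem \ref{local} are read off from the tensor that represents the operator $w\mapsto[u,a[u,w]b]$. Moreover, $J$ involves all even forms and not only functions, so the same theorem controls the coordinates and the $2$-forms. The coefficient $4$ in Theorem \ref{main} then has a plain meaning: each outer slot of a bracket admits two generators of $C$, each of degree at most two.

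Several ideas come from earlier work. The plan of covering $B_m$ by $C^{\ot m}$ and comparing Hilbert series is from \cite{DE}. Versions of Theorem \ref{local} for the ideal generated by differences of functions are \cite[Lemma 1]{DE} for part (1) and \cite[Section 4]{AJ} for part (2). The wedge product was viewed as the Jordan product of a quotient of $A$ in \cite{JO}.

Bapat and Jordan later proved a stronger bound, conjectured in \cite{AJ}:

\begin{thm}[{\cite[Corollary 1.6]{BJ}}]\label{sharp}
If $m\geq3$ and $\F_\lambda$ is a composition factor of $B_m(A_n)$, then $|\lambda|\leq 2m-3+2\lfloor\frac{n-2}{2}\rfloor$.
\end{thm}

Their proof uses the spanning sets and the final argument of \cite{AJ}, together with a further identity in five variables, verified on monomials. We recover their bound by adding two short lemmas to our proof.

Section \ref{pre} records the background from \cite{FS} and \cite{R}; these are the only results we quote. Theorem \ref{local} is proved in Section \ref{localpf}, and Theorem \ref{main} in Section \ref{mainpf}. Section \ref{sharppf}, which is not needed for the main theorem, treats Theorem \ref{sharp}.

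\section{Preliminaries}\label{pre}

For a Young diagram $\lambda$ with at most $n$ rows, let $V_\lambda$ be the corresponding irreducible $\mathfrak{gl}_n$-module. If $\lambda_1\geq2$, then $\F_\lambda=\CC[x_1,\ldots,x_n]\ot V_\lambda$ is the $W_n$-module of polynomial covariant tensor fields of type $V_\lambda$. If $\lambda=(1^k)$ with $0\leq k\leq n$, then $\F_\lambda$ is the module of closed $k$-forms. All modules are graded by the Euler field $\sum x_i\partial_i$, so that $\deg x_i=\deg dx_i=1$, and $h_M(t)$ denotes the Hilbert series of $M$. A $k$-form is said to have \emph{rank} $k$. We have
\begin{equation}\label{char}
(1-t)^n\,h_{\F_\lambda}(t)=
\begin{cases}
(\dim V_\lambda)\,t^{|\lambda|}, & \lambda_1\geq2,\\
\sum_{j=k}^n(-1)^{j-k}\binom nj t^j, & \lambda=(1^k),
\end{cases}
\end{equation}
the second case by the Poincar\'e lemma.

\begin{thm}[\cite{R}]\label{rud}
The modules $\F_\lambda$ are irreducible. Suppose that the $x_i\partial_i$ are simultaneously diagonalizable on a $W_n$-module, with eigenvalues in $\mathbb{Z}_{\geq0}$ and finite dimensional joint eigenspaces. Then this module has a (possibly infinite) Jordan--H\"older series, whose factors are among the $\F_\lambda$ and have finite multiplicities.
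\end{thm}

\begin{thm}[\cite{FS}]\label{fs}
There is a linear surjection $\pi:A\to C$, with kernel $AL_3$, such that $\pi(1)=1$, $\pi(x_i)=x_i$ and
$$\pi(pq)=\pi(p)\wedge\pi(q)+d\pi(p)\wedge d\pi(q).$$
It identifies $B_2$ with the space $C_{ex}$ of exact even forms, and $\bar B_1:=A/(L_2+AL_3)$ with $C/C_{ex}$. The commutator makes $\bar B=\bar B_1\oplus B_2\oplus B_3\oplus\cdots$ a graded Lie algebra, generated by $\bar B_1$. The action of $W_n$ on $\bar B_1$ by Lie derivatives extends to an action on $\bar B$ by derivations.
\end{thm}

We write $\bar a\in\bar B_1$ for the class of $a\in C$, and call any element of $\pi^{-1}(a)$ a \emph{lift} of $a$. Put $p\circ q=\frac12(pq+qp)$. If $p$ and $q$ lift $a$ and $b$, then $p\circ q$ lifts the wedge product $ab$. Hence both $pq$ and $qp$ have class $\overline{ab}$ in $\bar B_1$. Also,
\begin{equation}\label{bracket}
[\bar a,\bar b]=2\,da\wedge db\quad\text{in }B_2=C_{ex}.
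\end{equation}

\section{Proof of Theorem \ref{local}}\label{localpf}

The ideal $J$ is generated by the elements $\delta(u)=u\ot1-1\ot u$, for $u\in C$. Since $2\delta(u)\delta(v)=\delta(u+v)^2-\delta(u)^2-\delta(v)^2$, the ideal $J^2$ is spanned by the elements
$$\delta(u)^2(a\ot b)=u^2a\ot b-2\,ua\ot ub+a\ot u^2b,$$
and $J^3$ is spanned by the subspaces $\delta(u)^2J$.

Choose lifts of $u,a,b$, denoted by the same letters. The element above has the same image in $\bar B_1\ot\bar B_1$ as the tensor
$$\sum_i p_i\ot q_i:=uau\ot b-ua\ot ub-au\ot bu+a\ot ubu\ \in A\ot A.$$
This tensor is chosen so that, for all $w\in A$,
\begin{equation}\label{tensor}
\sum_i p_iwq_i=[u,a[u,w]b],\qquad \sum_i q_iwp_i=[u,b[u,w]a].
\end{equation}
Taking $w=1$ gives $\sum p_iq_i=\sum q_ip_i=0$. Thus $\sum[p_i,q_i]=0$, which proves (1).

For (2), let $w\in L_k$, and put $z=[u,w]\in L_{k+1}$ and $c=a\circ b$. We use twice the expansion
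$$[p,[q,w]]=pqw+wqp-(pwq+qwp).$$
First, together with \eqref{tensor}, it gives
$$\sum_i[p_i,[q_i,w]]=-[u,\,azb+bza].$$
Second, it gives
$$azb+bza=cz+zc-\tfrac12\big([a,[b,z]]+[b,[a,z]]\big)\equiv cz+zc\mod L_{k+3}.$$
So the class of $\sum[p_i,[q_i,w]]$ in $B_{k+2}$ is unchanged when $(a,b)$ is replaced by $(1,c)$. As $c$ lifts the wedge product $ab$, the map in (2) takes the same value on $\delta(u)^2(a\ot b)$ as on $\delta(u)^2(1\ot ab)$. By linearity, its value on $\delta(u)^2s$ depends only on the image of $s$ under the multiplication $C\ot C\to C$. It therefore vanishes on $\delta(u)^2J$. \qed

\section{Proof of Theorem \ref{main}}\label{mainpf}

Put $r=\lfloor\frac{n-2}{2}\rfloor$, and let $N=2m-3$ if $n\leq3$, and $N=4m-7+2r$ if $n\geq4$. It suffices to prove that $|\lambda|\leq N$. Note that $N\geq3+2r\geq n$.

The Lie algebra $W_n$ acts by derivations on the commutative algebra $Y=C^{\ot m}$, and
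$$f:Y\to B_m,\qquad a_1\ot\cdots\ot a_m\mapsto[\bar a_1,[\bar a_2,\ldots[\bar a_{m-1},\bar a_m]\ldots]]$$
is a surjection of $W_n$-modules. Let $K=\{y\in Y: f(yY)=0\}$ be the largest ideal contained in $\ker f$. It is $W_n$-stable, because $f((\xi y)y')=\xi f(yy')-f(y\,\xi y')$ for $\xi\in W_n$. Thus $W_n$ acts by derivations on $R=Y/K$, and $B_m$ is a quotient of the module $R$.

For $a\in C$, let $a^{(j)}\in R$ be the class of $1\ot\cdots\ot a\ot\cdots\ot1$, with $a$ in slot $j$. Put $\delta_j(a)=a^{(j)}-a^{(j+1)}$. The letter $\omega$ will stand for any of the forms $dx_i\wedge dx_k$; these and the $x_i$ generate $C$.

\begin{lem}\label{relations}
The following elements of $R$ are zero:
\begin{enumerate}
\item $\delta_j(a)\delta_j(b)\delta_j(c)$ for $j\leq m-2$, and $\delta_{m-1}(a)\delta_{m-1}(b)$, where $a,b,c\in C$;
\item any product of $r+1$ elements, each of the form $\omega^{(m-1)}$ or $\omega^{(m)}$;
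\item every $\omega^{(j)}$, if $n\leq3$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Theorem \ref{local}, applied to two adjacent slots. In (2), multiplying by any element of $Y$ leaves total rank at least $2r+2$ in the last two slots. By \eqref{bracket} the innermost bracket has rank at least $2r+4>n$, so it vanishes. In (3), let $a$ be any multiple of $\omega$. By \eqref{bracket}, $\bar a$ commutes with $\bar B_1$, as there are no nonzero forms of rank $\geq4$. Hence $\bar a$ is central in $\bar B$, and every bracket containing it vanishes.
\end{proof}

Let $R_0\subset R$ be the unital subalgebra generated by
$$\delta_j(x_i),\ \delta_j(\omega)\quad(j\leq m-2),\qquad \delta_{m-1}(x_i),\qquad \omega^{(m-1)},\ \omega^{(m)}.$$
By Lemma \ref{relations}, a nonzero monomial in these generators has at most two factors of the first kind for each $j$, at most one of the second kind, and at most $r$ of the third. Its degree is therefore at most $4(m-2)+1+2r$. If $n\leq3$, then no $\omega$ occurs, and the degree is at most $2(m-2)+1$. In both cases $h_{R_0}(t)$ is a polynomial of degree at most $N$.

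The algebra $R$ is generated by $R_0$ and the elements $y_i=x_i^{(m)}$. The vector fields $\partial_i$ kill $R_0$, and act on polynomials in the $y_i$ as partial derivatives. It follows that the monomials $y^\alpha$ are a basis of $R$ over $R_0$. Indeed, given a nontrivial relation $\sum y^\alpha\rho_\alpha=0$ with $\rho_\alpha\in R_0$, choose $\alpha$ of maximal degree with $\rho_\alpha\neq0$; applying $\partial^\alpha$ gives $\alpha!\,\rho_\alpha=0$, a contradiction.

Theorem \ref{rud} applies to $R$, since it is a quotient of $Y$. If $\mu_\lambda$ is the multiplicity of $\F_\lambda$ in $R$, then
$$\sum_\lambda\mu_\lambda\,(1-t)^nh_{\F_\lambda}(t)=(1-t)^nh_R(t)=h_{R_0}(t).$$
Compare the coefficients of $t^e$ for $e>N$. Since $e>n$, formula \eqref{char} gives
$$\sum_{|\lambda|=e}\mu_\lambda\dim V_\lambda=0.$$
So no $\F_\lambda$ with $|\lambda|>N$ occurs in $R$, and none occurs in its quotient $B_m$. \qed

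\section{Proof of Theorem \ref{sharp}}\label{sharppf}

To improve the count above, it is enough to remove the $2$-forms from all slots but the last. We use the Leibniz rule and its cyclic counterpart $[ab,w]=[a,bw]+[b,wa]$, in the symmetrized form
\begin{equation}\label{leibniz}
[a\circ b,w]=a\circ[b,w]+b\circ[a,w]=[a,b\circ w]+[b,a\circ w].
\end{equation}

\begin{lem}\label{inclusions}
For $k\geq1$, we have $[A,A\circ L_k]\subset L_k$ and $[A,L_2\circ L_k]\subset L_{k+1}$.
\end{lem}

The first inclusion is also a consequence of \cite[Theorem 1.3]{BJ}, and the alternating property used below appears in the proof of \cite[Lemma 6.1]{BJ}.

\begin{proof}
Both inclusions are trivial for $k=1$, and the first is trivial for $k=2$. Assume the first for some $k\geq2$. We prove the second for $k$, and the first for $k+1$.

Fix $w\in L_{k-1}$, and put $T(a,b,c)=[a,b\circ[c,w]]$ for $a,b,c\in A$. By assumption $T$ takes values in $L_k$, so the Jacobi identity gives
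$$T([c,e],a,b)=[c,T(e,a,b)]-[e,T(c,a,b)]\in L_{k+1}.$$
By \eqref{leibniz}, $T$ is alternating modulo $L_{k+1}$. Hence $T(a,[c,e],b)\in L_{k+1}$, which is the second inclusion. Likewise $T(a,b,[c,e])\in L_{k+1}$, which says that $[a,b\circ[c,[e,w]]]$ is symmetric in $c,e$ modulo $L_{k+1}$. By \eqref{leibniz}, this expression is also skew in $b,c$ modulo $L_{k+1}$. A trilinear map with these two symmetries is zero, so $[A,A\circ L_{k+1}]\subset L_{k+1}$.
\end{proof}

Let $\Omega^0=\CC[x_1,\ldots,x_n]\subset C$, and write $\bar B_k=B_k$ for $k\geq2$.

\begin{lem}\label{functions}
For $m\geq2$, the space $B_m$ is spanned by the brackets $[\bar a,w]$ with $a\in\Omega^0$ and $w\in\bar B_{m-1}$.
\end{lem}

\begin{proof}
We use induction on $m$. The case $m=2$ follows from \eqref{bracket}, as the forms $dx_i\wedge db$ span $C_{ex}$. Let $m\geq3$, and let $P\subset B_m$ be the span in question. We must show that $[\bar a,[\bar b,w]]\in P$ for $a,b\in C$ and $w\in\bar B_{m-2}$.

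Expanding $\delta(u_1)\delta(u_2)\delta(u_3)(a'\ot b)\in J^3$ expresses $u_1u_2u_3a'\ot b$, modulo $J^3$, by tensors with fewer factors in the first slot. By Theorem \ref{local}, we may therefore assume that $a$ is a product of at most two of the generators $x_i,\omega$. If $a$ is a function or is exact, we are done. Otherwise $a=x_i\,dx_j\wedge dx_k$. By induction we may take $b\in\Omega^0$, and then $[\bar a,[\bar b,w]]\equiv[[\bar a,\bar b],w]$ modulo $P$.

Let $z_1,\ldots,z_4$ be lifts of the functions $x_i,x_j,x_k,b$, and put
$$s=\sum_{\sigma\in S_4}\sgn(\sigma)\,z_{\sigma(1)}z_{\sigma(2)}z_{\sigma(3)}z_{\sigma(4)}
=\frac14\sum_{\sigma\in S_4}\sgn(\sigma)\,[z_{\sigma(1)},z_{\sigma(2)}]\circ[z_{\sigma(3)},z_{\sigma(4)}].$$
The first expression shows that $s\in L_2$, because a $4$-cycle is odd. The second shows that $\pi(s)=24\,da\wedge db$. Thus $s$ represents $12[\bar a,\bar b]$ in $B_2$. Represent $w$ by an element of $L_{m-2}$. By \eqref{leibniz}, $[s,w]$ is a linear combination of elements
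$$[[z_p,z_q],\beta\circ w]=[z_p,[z_q,\beta\circ w]]-[z_q,[z_p,\beta\circ w]],\qquad\beta\in L_2.$$
By Lemma \ref{inclusions}, the inner brackets on the right lie in $L_{m-1}$. So the class of $[s,w]$ lies in $P$.
\end{proof}

By Lemma \ref{functions}, the image $R'\subset R$ of $(\Omega^0)^{\ot(m-1)}\ot C$ still maps onto $B_m$. It is a $W_n$-stable subalgebra, generated by the $y_i$ together with the subalgebra $R_0'\subset R_0$ generated by the $\delta_j(x_i)$ and the $\omega^{(m)}$. By Lemma \ref{relations}, $R_0'$ lies in degrees at most $N'=2(m-2)+1+2r$, and $N'\geq n$. The last two paragraphs of Section \ref{mainpf}, applied to $R'$, $R_0'$ and $N'$, give $|\lambda|\leq 2m-3+2r$. \qed

\end{document}
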